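# Sharp solvability radius and generic global solvability for the inverse Sturm–Liouville problem with polynomials in the boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chitorkin and Bondarenko proved local solvability and stability of the inverse Sturm–Liouville problem with a complex $W_2^{-1}$ potential and polynomials in a boundary condition. Their solvability radius and stability constant depend on the reference problem in an unspecified way. We show that on the ball of problems of norm at most $R$ the optimal radius is $\exp(-3\pi R^2+O(R))$ and the optimal stability constant is $\exp(3\pi R^2+O(R))$. Eigenvalues may be multiple and may split. We also show that the problem is solvable for an open dense set of all data with the correct asymptotics.

## 1. Introduction

### 1.1. The inverse problem

Fix an integer $p\ge0$. A *problem* is a triple $P=(\sigma,r_1,r_2)$, where $\sigma\in L_2(0,\pi)$ is complex-valued, $r_1$ is a monic polynomial of degree $p$, and $r_2$ is a polynomial of degree at most $p$. It stands for the equation $-y''+\sigma'y=\lambda y$, understood as
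$$y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=-\sigma y'-\lambda y,\tag{1}$$
with the conditions $y^{[1]}(0)=0$ and $r_1(\lambda)y^{[1]}(\pi)+r_2(\lambda)y(\pi)=0$.

Norms of functions are $L_2$ norms unless indicated. Let $\|P\|$ be the maximum of $\|\sigma\|$ and the moduli of the coefficients of $r_1,r_2$, so that $\|P\|\ge1$. Define $\|P-\tilde P\|$ in the same way. We always write $\lambda=-k^2$.

Let $\varphi(x,\lambda)$ and $s(x,\lambda)$ solve (1) with $(y,y^{[1]})(0)=(1,0)$ and $(0,1)$, respectively. Put
$$\Delta=r_1\varphi^{[1]}(\pi)+r_2\varphi(\pi),\qquad \Delta_1=r_1s^{[1]}(\pi)+r_2s(\pi),\qquad M=-\Delta_1/\Delta .$$
The zeros of $\Delta$ are the eigenvalues, and $M$ is the Weyl function. We allow $r_1,r_2$ to have common zeros. Since $\varphi s^{[1]}-\varphi^{[1]}s=1$, they are coprime exactly when each eigenvalue is a pole of $M$ of order equal to its multiplicity.

A *datum* $S$ consists of numbers $\lambda_n=\rho_n^2$, $n\ge1$, and a function
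$$M_S(\lambda)=\frac{Q(\lambda)}{\prod_{n\le N}(\lambda-\lambda_n)}+\sum_{n>N}\frac{\alpha_n}{\lambda-\lambda_n},$$
where $N\ge0$, $Q$ is a polynomial with $\deg Q<N$, and
$$\{\rho_n-(n-p-1)\}\in\ell_2,\qquad \{\alpha_n-2/\pi\}\in\ell_2 .$$
For fixed $N$, the parameters $\rho_n,\alpha_n,Q$ form a complex affine Hilbert space $\mathcal S_N$. Thus $\mathcal S_0$ consists of the usual eigenvalues and weight numbers, while $N>0$ allows multiple poles.

We say that $P$ *solves* $S$ if the $\lambda_n$ are its eigenvalues, with multiplicity, and $M=M_S$. By [4], every problem solves some datum, which can be taken in $\mathcal S_0$ if the eigenvalues are simple. (A common factor of $r_1,r_2$ adds its zeros to the spectrum and does not change $M$.) The free problem $P^0=(0,\lambda^p,0)$ has
$$\Delta_0=\lambda^pk\sinh\pi k,\qquad M_0=-k^{-1}\coth\pi k .$$
Its datum $S^0$ has $\rho^0_n=\max(n-p-1,0)$, and $\alpha_n^0=0,\ 1/\pi,\ 2/\pi$ for $n\le p$, $n=p+1$, $n>p+1$, respectively.

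### 1.2. The best previous results

* Chitorkin and Bondarenko [1] considered a problem $\tilde P$ with coprime polynomials and simple eigenvalues. They proved solvability and a Lipschitz estimate when the $\ell_2$ norm of $|\rho_n-\tilde\rho_n|+|\alpha_n-\tilde\alpha_n|$ is sufficiently small. The radius and the constant depend on $\tilde P$.
* In [2] they allowed multiple eigenvalues to split, again with constants depending on $\tilde P$.
* In [3] they proved solvability, boundedness and uniform Lipschitz stability for those data in $\mathcal S_0$ that lie within distance $\Omega$ of $S^0$ and whose "main equation" operator has an inverse of norm at most $K$. The constant $C(\Omega,K)$ is unspecified.

For self-adjoint problems, global solvability and uniform stability are treated in [5–8]. Kuznetsova [9] obtained stability on balls of complex $L_2$ potentials on a star graph, with an unspecified constant. Non-self-adjoint solvability criteria for constant boundary conditions appear in [10, 11].

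To our knowledge, the optimal size of the constants has not been determined before, nor has the size of the set of solvable data for the present problem.

### 1.3. New results

For $S,\tilde S\in\mathcal S_0$ put
$$\delta(S,\tilde S)=\Big(\sum_n\big(|\alpha_n-\tilde\alpha_n|+(1+|\tilde\alpha_n|)\,|\rho_n-\tilde\rho_n|\big)^2\Big)^{1/2}.$$
For fixed $\tilde S$ this is equivalent to the distance in [1]. The factor $1+|\tilde\alpha_n|$ cannot in general be omitted from a uniform statement (Remark 2).

For arbitrary data and $b>0$ put
$$d_b(S,\tilde S)=\|k(M_S-M_{\tilde S})\|_b+\sup_{k\ge b}|\Pi(k)-1|,\qquad \Pi(k)=\prod_n\frac{k^2+\lambda_n}{k^2+\tilde\lambda_n}.$$
Here $\|h\|_b^2=\sup_{\xi>b}\frac1{2\pi}\int_{\mathbb R}|h(\xi+it)|^2dt$ is the squared Hardy norm. It is taken to be infinite unless $h$ is holomorphic in $\operatorname{Re}k>b$.

**Theorem 1 (uniform local solvability).** *There are constants $C_0,C_1$, depending only on $p$, with the following property. Let $\tilde P$ solve $\tilde S$, let $\|\tilde P\|\le R$, and put*
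$$b=\tfrac32\|\tilde\sigma\|^2+C_0R,\qquad \Lambda=\exp\big(3\pi\|\tilde\sigma\|^2+C_1R\big).$$
*For a datum $S$, let $\varepsilon=d_b(S,\tilde S)$. If $S,\tilde S\in\mathcal S_0$, one may instead take $\varepsilon=\delta(S,\tilde S)$. If $\varepsilon\le1/\Lambda$, then $S$ has a unique solution $P$, and*
$$\|P-\tilde P\|\le\Lambda\varepsilon .$$
*Moreover, whenever $S$ has a solution with $\|P\|\le R$, one has $\|P-\tilde P\|\le2R\Lambda\varepsilon$, with no restriction on $\varepsilon$.*

**Theorem 2 (sharpness).** *For every $R>R_0(p)$ there is a real problem $\tilde P$ with $\|\tilde P\|<R$, coprime polynomials and simple real eigenvalues, with the following property. Let $S_c$ be obtained from its datum by adding $c$ to one particular weight number. Then $d_b\le\delta=|c|$, and:*

1. *$S_c$ has no solution for any real $c\le-15R^2e^{-3\pi R^2}$;*
2. *the solutions $P_c$ for small $c$ satisfy $\liminf_{c\to0}\|P_c-\tilde P\|/|c|\ge e^{3\pi R^2}/(10R)$.*

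So on the ball $\|P\|\le R$, the best common solvability radius is $e^{-3\pi R^2+O(R)}$ and the best Lipschitz constant is $e^{3\pi R^2+O(R)}$.

To state the global result, define $f_S$, for large $\operatorname{Re}k$, by
$$-k(M_S-M_0)=\int_0^\infty e^{-kt}f_S(t)\,dt .\tag{2}$$
Section 3 shows that $f_S$ exists and restricts to an element of $L_2(0,2\pi)$. For $f\in L_2(0,2\pi)$ put
$$F(x,t)=\tfrac12\big(f(x+t)+f(|x-t|)\big).$$
Let $F_x$ be the integral operator on $L_2(0,\pi)$ with kernel $F\cdot1_{[0,x]^2}$, and let $D_f(x)=\det_2(I+F_x)$ be its regularized determinant. Call $f$ *regular* if $D_f$ has no zero on $[0,\pi]$.

**Theorem 3 (generic global solvability).**

(a) *A datum $S$ is solvable if and only if $f=f_S$ is regular. In that case $\sigma(x)=-f(2x)-2D_f'(x)/D_f(x)$.*

(b) *Let $z\mapsto S(z)\in\mathcal S_N$ be holomorphic on a connected open subset of $\mathbb C$, and let at least one $S(z)$ be solvable. Then the set of $z$ for which $S(z)$ is unsolvable is relatively closed and is a countable union of sets of finite length.*

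(c) *For every $N$, the solvable data form an open dense subset of $\mathcal S_N$.*

For example, if $\tilde S\in\mathcal S_0$ is solvable and $\{u_n\},\{v_n\}\in\ell_2$ are arbitrary, then the data $\tilde\rho_n+zu_n$, $\tilde\alpha_n+zv_n$ are solvable for all $z\in\mathbb C$ outside a closed set of Hausdorff dimension at most one. The theorem of [1] covers only small $z$. By Theorem 2, dimension one does occur.

Part (a) is a criterion of classical type (compare [3, 10, 11]). The new statements are Theorems 1, 2 and 3(b),(c).

**Origins of the method.** The function $f_S$ is a variant of Simon's $A$-amplitude [12]. We use the Phragmén–Lindelöf principle in the spirit of Bennewitz [13]. Fixed-point equations built from products of solutions go back to Borg [14], and identity (11) is a time-domain form of the reconstruction formula in [1]. Section 7 uses the Gelfand–Levitan equation and Dyson's determinant formula. The constant $3\pi$ comes from the sharp eigenvalue bound in Lemma 2.

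**Conventions.** The letter $C$ denotes constants depending only on $p$, and $R\ge1$. Thus powers of $R$ can be absorbed into $e^{CR}$. Constants in $O(\cdot)$ as $k\to\infty$ may depend on the problems and data involved.

## 2. The direct problem

Let $\kappa=\operatorname{Re}k\ge0$. For a solution $y$ of (1) and $k\ne0$, the functions $a_\pm=\frac12(y\pm y^{[1]}/k)$ satisfy
$$a_\pm'=\pm ka_\pm+\sigma a_\mp\mp\frac{\sigma^2}{2k}(a_++a_-).\tag{3}$$
For $y=\varphi$ we have $a_\pm(0)=1/2$.

**Lemma 1.** *Let $\|P\|\le R$ and $0\le x\le\pi$.*

(a) *For $y=\varphi$ and $y=s$, we have $|y(x)|+|y^{[1]}(x)|/(1+|k|)\le e^{CR+\kappa x}$.*

(b) *The function $\rho\mapsto\varphi(x,\rho^2)-\cos\rho x$ has $L_2(\mathbb R)$ norm at most $e^{CR}$.*

(c) *If $\eta:=R/\sqrt\kappa\le1/10$, then each of*
$$2e^{-\pi k}\varphi(\pi),\qquad 2e^{-\pi k}\varphi^{[1]}(\pi)/k,\qquad 2e^{-\pi k}\Delta/(k\lambda^p)$$
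*differs from $1$ by at most $4\eta$.*

*Proof.* (a) For $|k|\ge R$, the coefficients in (3) other than $\pm k$ have $L_1$ norm at most $CR$. For $|k|\le R$, the same holds for all coefficients of the system for $(y,y^{[1]}/R)$. Apply Gronwall's inequality.

(b) For $|\rho|\le R$ use (a). For $|\rho|>R$ take $k=i\rho$, and let $a^\circ_\pm$ solve (3) without the $\sigma^2$ terms, with $a_\pm^\circ(0)=1/2$. Duhamel's formula gives $|a_\pm-a_\pm^\circ|\le e^{CR}/|\rho|$. Iteration gives
$$a^\circ_++a^\circ_-=\cos\rho x+\sum_{n\ge1}\ \int\limits_{0<t_1<\dots<t_n<x}\sigma(t_1)\cdots\sigma(t_n)\cos\rho(x-2t_n+2t_{n-1}-\dots\pm2t_1)\,dt .$$
Use Plancherel's theorem in $t_1$ and Minkowski's inequality in the other variables. The $n$th term has $L_2(d\rho)$ norm at most $(\sqrt\pi R)^n/(n-1)!$. Summing proves (b).

(c) Put $A_\pm=2e^{-kx}a_\pm$ and $h=\sigma^2(A_++A_-)/(2k)$. Then
$$A_+=1+\int_0^x(\sigma A_--h)\,dt,\qquad A_-=e^{-2kx}+\int_0^xe^{-2k(x-t)}(\sigma A_++h)\,dt .$$
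Let $B=\max_\pm\|A_\pm\|_\infty\ge1$, so that $\|h\|_1\le B\eta^2$. Young's inequality gives
$$\|A_--e^{-2kx}\|_\infty\le B(\eta/2+\eta^2),\qquad R\|A_-\|\le\tfrac12(\eta+B\eta^2+B\eta^3).$$
Also $\|A_+-1\|_\infty\le R\|A_-\|+B\eta^2$. Both supremum norms are therefore at most $0.7B\eta$. Hence $B\le1.1$, and both are at most $\eta$.

Since $e^{-2\pi\kappa}\le\eta$, we get $|A_+(\pi)\pm A_-(\pi)-1|\le3\eta$. This proves the first two claims. The third follows because $|r_1/\lambda^p-1|$ and $|r_2/(k\lambda^p)|$ are at most $2R/|k|\le\eta/5$. ∎

**Lemma 2.** *If $\|P\|\le R$, then the eigenvalues $\rho_n^2$ satisfy*
$$|\operatorname{Im}\rho_n|\le\tfrac32\|\sigma\|^2+CR .$$
*Each strip $|\operatorname{Re}\rho-\xi|\le1$ contains at most $CR^2$ of the numbers $\pm\rho_n$, counted with multiplicity.*

*Proof.* Let $-k^2$ be an eigenvalue. We may assume $\kappa\ge4R$. Take $y=\varphi$ in (3) and define the absolutely continuous function
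$$v=\frac{|a_+|-|a_-|}{|a_+|+|a_-|}\in[-1,1].$$
Then $v(0)=0$. Since $|r_2/r_1|\le4R$, the boundary condition gives $|a_+-a_-|\le(4R/\kappa)|a_++a_-|$ at $\pi$. Hence $|v(\pi)|\le4R/\kappa$.

Where $|v|<1$, put $z=a_-/a_+$ and $\tau=|z|$. Then
$$v=\frac{1-\tau}{1+\tau},\qquad 1-v^2=\frac{4\tau}{(1+\tau)^2},\qquad v'=-\frac{2\tau'}{(1+\tau)^2}.$$
By (3), $z'=-2kz+\sigma(1-z^2)+\sigma^2(1+z)^2/(2k)$. Therefore
$$\tau'\le-2\kappa\tau+|\sigma|\,|1-z^2|+\frac{|\sigma|^2}{2\kappa}|1+z|^2.\tag{4}$$
Completing the square in the first two terms gives
$$\tau'\le\frac{|\sigma|^2}{8\kappa\tau}\,|1+z|^2\big(|1-z|^2+4\tau\big)\le\frac{|\sigma|^2(1+\tau)^4}{8\kappa\tau}.$$
The last step holds because the factors $|1+z|^2$ and $|1-z|^2+4\tau$ have sum $2(1+\tau)^2$. This bound, and (4) combined with $|1\pm z|\le1+\tau$, give respectively
$$\kappa\,(v-v^3/3)'\ge-|\sigma|^2,\qquad v'\ge\kappa(1-v^2)-2|\sigma|-|\sigma|^2/\kappa .\tag{5}$$
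Both inequalities also hold a.e. on $\{|v|=1\}$, where $v'=0$ a.e.

Integrating the second inequality gives $\kappa\int_0^\pi(1-v^2)\,dx\le CR$. So $1-v(x_0)^2\le CR/\kappa$ at some point $x_0$. For $V=v-v^3/3$ we have $2/3-|V|\le1-v^2$, and so $|V(x_0)|\ge2/3-CR/\kappa$.

Now integrate the first inequality in (5) over $[x_0,\pi]$ if $v(x_0)>0$, and over $[0,x_0]$ otherwise. In both cases $\|\sigma\|^2\ge\frac23\kappa-CR$. This is the first claim.

For the second, put $k_0=100R^2+i\xi$. By Lemma 1(c), all zeros of the even function $\Delta(-k^2)$ satisfy $|\operatorname{Re}k|<100R^2$, and $|\Delta(-k_0^2)|\ge|k_0|^{2p+1}$. The zeros to be counted thus lie in $|k-k_0|\le201R^2$. On the concentric disc of twice that radius, Lemma 1(a) gives $|\Delta|\le e^{CR^2}|k_0|^{2p+1}$. Apply Jensen's formula. ∎

## 3. The function associated with a datum

**Lemma 3.** *Let $S,\tilde S\in\mathcal S_0$ satisfy $|\rho_n-\tilde\rho_n|\le1$ and $|\operatorname{Im}\tilde\rho_n|\le b-2$ for all $n$. Suppose each strip $|\operatorname{Re}\rho-\xi|\le1$ contains at most $\nu$ of the numbers $\pm\tilde\rho_n$. Then, with $\delta=\delta(S,\tilde S)$,*
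$$\|k(M_S-M_{\tilde S})\|_b\le C\sqrt{b\nu}\,\delta,\qquad \sup_{k\ge b}|\Pi-1|\le e^{C\sqrt\nu\,\delta}-1 .$$
*The same holds if the hypotheses, sums and products are all restricted to $n>n_0$.*

*Proof.* List the numbers $\pm i\rho_n$ as $w_j$, each with weight $\beta_j=\alpha_n$. Do the same for $\tilde S$. Then
$$-2k(M_S-M_{\tilde S})=\sum_j\frac{\beta_j-\tilde\beta_j}{k-w_j}+\sum_j\frac{\tilde\beta_j(w_j-\tilde w_j)}{(k-w_j)(k-\tilde w_j)},\qquad \Pi=\prod_j\Big(1+\frac{\tilde w_j-w_j}{k-\tilde w_j}\Big).\tag{6}$$
For $\operatorname{Re}k\ge b$ we have $\sum_j|k-\tilde w_j|^{-2}\le C\nu$. The Cauchy–Schwarz inequality gives the bound for $\Pi$. It also bounds the squared modulus of the second sum by
$$C\nu\sum_j|\tilde\beta_j(w_j-\tilde w_j)|^2\,|k-w_j|^{-2}.$$
Since $|\operatorname{Re}w_j|\le b-1$, the integral of this expression along a vertical line is at most $C\nu\delta^2$.

Put $c_j=\beta_j-\tilde\beta_j$. A finite part of the first sum is the Laplace transform of $\sum c_je^{w_jt}$. Its squared Hardy norm is at most
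$$\int_{\mathbb R}e^{-2b|t|}\Big|\sum c_je^{w_jt}\Big|^2dt=\sum_{j,l}\frac{4b\,c_j\bar c_l}{4b^2-(w_j+\bar w_l)^2}\le\sum_{j,l}\frac{4b\,|c_j||c_l|}{4+(\operatorname{Im}w_j-\operatorname{Im}w_l)^2}.$$
By Schur's test this is at most $Cb\nu\delta^2$. Fatou's lemma finishes the proof. ∎

Given $S\in\mathcal S_N$, apply Lemma 3 to sufficiently distant tails of $S$ and $S^0$. The remaining part of $k(M_S-M_0)$ is rational and $O(1/k)$. Hence $\|k(M_S-M_0)\|_b$ is finite for some $b$, and it stays bounded on a neighbourhood of $S$ in $\mathcal S_N$.

The Paley–Wiener theorem now gives (2), with $e^{-bt}f_S\in L_2(0,\infty)$. The values $M_S(-k^2)$ are holomorphic in $S$. Together with local boundedness, this shows that $S\mapsto f_S\in L_2(0,2\pi)$ is holomorphic on $\mathcal S_N$.

Write
$$\mathcal Lg(k)=-\frac1k\int_0^{2\pi}e^{-kt}g(t)\,dt .$$
Applying Cauchy–Schwarz to the part $t>2\pi$ of (2) gives
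$$M_S-M_0=\mathcal Lf_S+O(k^{-3/2}e^{-2\pi k}),\qquad k\to+\infty.\tag{7}$$

We will use two standard facts.

**(PL)** An entire function of exponential type that grows at most polynomially on both coordinate axes is a polynomial. This is the Phragmén–Lindelöf principle in each quadrant, followed by Liouville's theorem.

**(U)** If $g\in L_2(0,2\pi)$ and $\mathcal Lg=O(k^{-1}e^{-2\pi k})$ as $k\to+\infty$, then $g=0$. Indeed, $\int_0^{2\pi}e^{k(2\pi-t)}g(t)\,dt$ is a polynomial by (PL), and it tends to zero as $k\to-\infty$.

## 4. The function associated with a potential

**Lemma 4.** *For $\sigma,\tilde\sigma\in L_2(0,\pi)$ there is an isomorphism $T_{\sigma,\tilde\sigma}:L_2(0,2\pi)\to L_2(0,\pi)$ such that*
$$T_{\sigma,\tilde\sigma}[\cos\mu t](x)=2\varphi(x,\mu^2)\tilde\varphi(x,\mu^2)-1,\qquad\mu\in\mathbb C.\tag{8}$$
*If $\sigma,\sigma_1,\tilde\sigma$ have norm at most $R$, then*
$$\|T_{\sigma,\tilde\sigma}\|\le e^{CR},\qquad \|T_{\sigma,\tilde\sigma}-T_{\sigma_1,\tilde\sigma}\|\le e^{CR}\|\sigma-\sigma_1\| .$$

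*Proof.* By Lemma 1(a),(b), the function $2\varphi\tilde\varphi-1-\cos2\mu x=2(\varphi\tilde\varphi-\cos^2\mu x)$ is even and entire in $\mu$. It has exponential type at most $2x$ and $L_2(\mathbb R)$ norm at most $e^{CR}$. By the Paley–Wiener theorem it equals $\int_0^{2x}K(x,t)\cos\mu t\,dt$, with $\|K(x,\cdot)\|\le e^{CR}$. The map $x\mapsto K(x,\cdot)$ is weakly continuous, hence measurable. Define
$$T_{\sigma,\tilde\sigma}g(x)=g(2x)+\int_0^{2x}K(x,t)g(t)\,dt .$$
After rescaling, this is the identity plus a Hilbert–Schmidt Volterra operator. It is therefore invertible, and its norm is at most $e^{CR}$.

The right side of (8) is holomorphic along every complex line $\sigma+\zeta h$. Cosines span a dense subspace, and $T_{\sigma,\tilde\sigma}$ is locally bounded in $\sigma$. So $T_{\sigma,\tilde\sigma}$ is holomorphic along such lines. Cauchy's estimate in the ball of radius $R+1$ gives the Lipschitz bound. ∎

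If $y,\tilde y$ solve (1) for $\sigma,\tilde\sigma$ with the same $\lambda$, direct differentiation gives
$$(y^{[1]}\tilde y-y\tilde y^{[1]})'=-(\sigma-\tilde\sigma)(y\tilde y)'.\tag{9}$$
Let $m_\sigma=-s(\pi)/\varphi(\pi)$. In particular, $m_0=-k^{-1}\tanh\pi k$.

**Lemma 5.** *Let $\|\sigma\|,\|\tilde\sigma\|\le R$ and $\sigma-\tilde\sigma=-T_{\sigma,\tilde\sigma}g$. Then for real $k\ge100R^2$,*
$$|m_\sigma-m_{\tilde\sigma}-\mathcal Lg|\le e^{CR}k^{-3/2}e^{-2\pi k}\|g\| .$$

*Proof.* At $\lambda=-k^2$ let $\Phi=s+m_\sigma\varphi$. Then $\Phi(\pi)=0$ and $\Phi^{[1]}(\pi)=1/\varphi(\pi,\lambda)$. Define $\tilde\Phi$ likewise, and put $v=\Phi\tilde\Phi$. Note that $v'\in L_2$. Integrating (9) gives
$$m_\sigma-m_{\tilde\sigma}=-\int_0^\pi(\sigma-\tilde\sigma)v'\,dx=\int_0^{2\pi}gh\,dt,$$
where $h$ is the image of $v'$ under the transpose of $T_{\sigma,\tilde\sigma}$. Extend $h$ by zero to $(0,\infty)$.

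We compute the cosine transform of $h$. For real $\mu$ put
$$u=\varphi(\cdot,\mu^2)\tilde\varphi(\cdot,\mu^2),\qquad W=\varphi(\cdot,\mu^2)\Phi^{[1]}-\varphi^{[1]}(\cdot,\mu^2)\Phi,$$
and define $\tilde W$ likewise. Then $W'=(\mu^2+k^2)\varphi(\cdot,\mu^2)\Phi$. It follows that $uv'-u'v=(W\tilde W)'/(\mu^2+k^2)$, and hence
$$(2u-1)v'=\Big((u-1)v+\frac{W\tilde W}{\mu^2+k^2}\Big)'.$$
We have $u(0)=W(0)=1$, $v(\pi)=0$ and $W(\pi)=\varphi(\pi,\mu^2)/\varphi(\pi,\lambda)$. With $U=\varphi(\pi,\cdot)\tilde\varphi(\pi,\cdot)$, formula (8) therefore yields
$$\int_0^\infty\Big(h(t)+\frac{e^{-kt}}k\Big)\cos\mu t\,dt=\frac{U(\mu^2)}{U(-k^2)\,(\mu^2+k^2)} .$$
By Lemma 1(a),(c), the right side has $L_2(d\mu)$ norm at most $e^{CR}k^{-3/2}e^{-2\pi k}$. Plancherel's theorem and Cauchy–Schwarz complete the proof. ∎

Define $f_\sigma=-T_{\sigma,0}^{-1}\sigma\in L_2(0,2\pi)$. Lemma 5 gives
$$m_\sigma-m_0=\mathcal Lf_\sigma+O(k^{-3/2}e^{-2\pi k}),\qquad k\to+\infty.\tag{10}$$
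Apply Lemma 5 also to $g=-T_{\sigma,\tilde\sigma}^{-1}(\sigma-\tilde\sigma)$, and compare with (10) for $\sigma$ and $\tilde\sigma$. By (U), $g=f_\sigma-f_{\tilde\sigma}$. Thus
$$\sigma-\tilde\sigma=-T_{\sigma,\tilde\sigma}(f_\sigma-f_{\tilde\sigma}).\tag{11}$$
In particular, $\sigma\mapsto f_\sigma$ is injective.

**Lemma 6.** *There is a constant $C_2$ with the following property. If $\|\tilde\sigma\|\le R$ and $\|g\|\le e^{-C_2R}$, then $f_\sigma=f_{\tilde\sigma}+g$ for some $\sigma$ with $\|\sigma-\tilde\sigma\|\le e^{C_2R}\|g\|$.*

*Proof.* For large $C_2$, Lemma 4 shows that $\sigma\mapsto\tilde\sigma-T_{\sigma,\tilde\sigma}g$ is a contraction of the closed unit ball centred at $\tilde\sigma$. Its fixed point satisfies the norm bound. By (11) and the injectivity of $T_{\sigma,\tilde\sigma}$, it also satisfies $f_\sigma-f_{\tilde\sigma}=g$. ∎

The next result shows that the polynomials impose no further solvability condition.

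**Proposition 7.** *A datum $S$ has a solution with first component $\sigma$ if and only if $f_S=f_\sigma$ on $(0,2\pi)$. The solution of $S$ is unique, and its function $\Delta$ equals*
$$E=\Delta_0\prod_n\frac{\lambda-\lambda_n}{\lambda-\lambda_n^0}.$$

*Proof.* Here $\varphi$, $s$ and their quasi-derivatives are evaluated at $\pi$. For every problem, the Wronskian identity gives
$$r_1=\Delta\,\varphi\,(m_\sigma-M),\qquad r_2=(\Delta-r_1\varphi^{[1]})/\varphi.\tag{12}$$

*Necessity.* By (12) and Lemma 1(c), $m_\sigma-M=O(k^{-1}e^{-2\pi k})$. The same holds for $m_0-M_0$. Now (7), (10) and (U) give $f_S=f_\sigma$.

*Uniqueness.* Two solutions have the same $f_\sigma$, hence the same $\sigma$. By (12), they have the same $r_1/\Delta$ and $r_2/\Delta$. Their functions $\Delta$ have the same zeros, so their monic polynomials $r_1$ coincide. Then $\Delta$ and $r_2$ coincide too.

*Sufficiency.* The function $E$ is entire with zeros $\lambda_n$, and $E_1=-M_SE$ is entire. Write the product in $E$ as in (6). By Cauchy–Schwarz, this product and $M_S$ are bounded when $|k|$ is large and $\operatorname{dist}(k,i\mathbb Z)\ge1/4$, and the product tends to $1$ as $k\to+\infty$. The maximum principle then gives, for all $k$,
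$$|E|+|E_1|=O\big((1+|k|)^{2p+1}e^{\pi|\operatorname{Re}k|}\big).$$
Define
$$r_1=E_1\varphi-Es,\qquad r_2=Es^{[1]}-E_1\varphi^{[1]}.$$
These are even entire functions of $k$. By Lemma 1(a), they have exponential type and grow at most polynomially on the imaginary axis. The Wronskian identity gives
$$r_1\varphi^{[1]}+r_2\varphi=E,\qquad r_1s^{[1]}+r_2s=E_1.\tag{13}$$
Since $f_S=f_\sigma$, formulas (7) and (10) show that, as $k\to+\infty$,
$$m_\sigma-M_S=m_0-M_0+O(k^{-3/2}e^{-2\pi k})\sim4k^{-1}e^{-2\pi k}.$$
Also $E\varphi\sim\frac14\lambda^pke^{2\pi k}$. Hence $r_1=E\varphi\,(m_\sigma-M_S)\sim\lambda^p$, and (13) gives $r_2=O(k^{2p+1})$.

By (PL) and evenness, $r_1$ is a monic polynomial in $\lambda$ of degree $p$, and $r_2$ is a polynomial of degree at most $p$. By (13), the problem $(\sigma,r_1,r_2)$ solves $S$ and has $\Delta=E$. ∎

## 5. Proof of Theorem 1

By Lemma 2, we can choose $C_0$ so that $|\operatorname{Im}\tilde\rho_n|\le b-2$. Lemmas 2 and 3 then give $d_b\le CR^2\delta$ whenever $\delta\le1/R$. It therefore suffices to treat $\varepsilon=d_b$ and enlarge $C_1$ afterwards.

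**Existence and the potential.** Put $\theta=e^{2\pi b}\varepsilon$ and $g=f_S-f_{\tilde S}$. By Plancherel's theorem,
$$\|e^{-bt}g\|_{L_2(0,\infty)}\le\varepsilon,\qquad \|g\|_{L_2(0,2\pi)}\le\theta.\tag{14}$$
Since $2\pi b=3\pi\|\tilde\sigma\|^2+2\pi C_0R$, the hypothesis implies $\theta\le e^{-C_2R}$ if $C_1$ is large. By Proposition 7, $f_{\tilde S}=f_{\tilde\sigma}$. Lemma 6 and Proposition 7 now give a unique solution $P$ of $S$, with
$$\|\sigma-\tilde\sigma\|\le e^{C_2R}\theta\le1 .$$

**The polynomials.** Let $k\in[k_0,k_0+1]$, where $k_0=b+100(R+2)^2\le CR^2$. Evaluate all solutions at $\pi$. The first two bounds of Lemma 1(c) hold for all potentials of norm at most $R+2$. Cauchy's estimate in $\sigma$ therefore gives
$$|\varphi/\tilde\varphi-1|+|\varphi^{[1]}/\tilde\varphi^{[1]}-1|\le C\|\sigma-\tilde\sigma\|\le e^{CR}\theta .$$
By Proposition 7, $|\Delta/\tilde\Delta-1|=|\Pi-1|\le\varepsilon$. In particular, $|\Delta\varphi|\le Ck^{2p+1}e^{2\pi k}$.

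By (14) and Cauchy–Schwarz, $|M-\tilde M-\mathcal Lg|\le\theta e^{-2\pi k}$. Together with (11) and Lemma 5, this shows that
$$X:=(m_\sigma-M)-(m_{\tilde\sigma}-\tilde M)\quad\text{satisfies}\quad |X|\le e^{CR}\theta e^{-2\pi k}.$$
By (12),
$$r_1-\tilde r_1=\Big(\frac{\Delta\varphi}{\tilde\Delta\tilde\varphi}-1\Big)\tilde r_1+\Delta\varphi X,$$
so $|r_1-\tilde r_1|\le e^{CR}\theta$. The quantities $\tilde\Delta/\tilde\varphi$, $\tilde\varphi^{[1]}/\tilde\varphi$ and $\tilde r_1$ are bounded by $Ck^{2p+1}$. The second formula in (12) thus gives $|r_2-\tilde r_2|\le e^{CR}\theta$.

Lagrange interpolation at $p+1$ equally spaced values of $k$ transfers these bounds to the coefficients, at the cost of a power of $R$. Hence $\|P-\tilde P\|\le e^{CR}\theta\le\Lambda\varepsilon$ for large $C_1$.

Finally, if $\|P\|\le R$ and $\varepsilon>1/\Lambda$, then $\|P-\tilde P\|\le2R\le2R\Lambda\varepsilon$. ∎

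**Remark 1 (earlier theorems).** In $\mathcal S_0$, having distinct $\lambda_n$ and nonzero $\alpha_n$ is an open condition. So Theorem 1 contains the main theorem of [1], including coprimality of the recovered polynomials.

In [2], the finite parts $Q/A$ and $\tilde Q/\tilde A$ of the Weyl functions, where $A=\prod_{n\le N}(\lambda-\lambda_n)$, are assumed $\gamma$-close on a circle. The tails are $\gamma$-close in $\ell_2$, and $\tilde Q,\tilde A$ are coprime. Then $(Q-\tilde Q)\tilde A-\tilde Q(A-\tilde A)=O(\gamma\|A\|)$ in any norm on the coefficients. Invertibility of the Sylvester matrix gives $Q-\tilde Q=O(\gamma)$ and $A-\tilde A=O(\gamma)$ for small $\gamma$. With Lemma 3 this yields $d_b=O(\gamma)$, so that local solvability theorem also follows.

On the sets considered in [3], the weights are bounded, and so is $\|P\|$ by the boundedness theorem of [3]. The last assertion of Theorem 1 then gives the stability estimate of [3].

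**Remark 2 (the weight in $\delta$).** Let $p\ge1$ and fix a small $\beta\ne0$. For $j=1,2$ and small $t>0$, change $S^0$ by setting $\lambda_1=jt$, $\alpha_1=\beta/t$ and $\alpha_{p+1}=1/\pi-\beta/t$. The Weyl function becomes
$$M_0+\frac{j\beta}{\lambda(\lambda-jt)} .$$
By Theorem 1 with $d_b$, these data have solutions in a fixed ball. As $t\to0$, the solutions converge to two different problems, with Weyl functions $M_0+j\beta/\lambda^2$. Yet the unweighted distance between the two data tends to zero. So the factor $1+|\tilde\alpha_n|$ cannot be dropped. The weights are unbounded, so this ball lies in none of the sets of [3].

## 6. Proof of Theorem 2

**The potential.** Let $\kappa=\frac32R^2$ and $\Psi(v)=\int_0^vt^2(1-t^2)^{-1}dt$ for $0\le v<1$. Put
$$v(x)=\min\{\tanh\kappa x,\ \Psi^{-1}(\kappa(\pi-x))\}.$$
This function is absolutely continuous and vanishes at $0$ and $\pi$. Its two branches meet at a single point $a$. Define
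$$\tilde\sigma=0\ \text{ on }(0,a),\qquad \tilde\sigma=\kappa(1/v-v)\ \text{ on }(a,\pi).$$
On $(a,\pi)$ we have $v'=-\kappa(1-v^2)/v^2$. Hence
$$\|\tilde\sigma\|^2=\kappa\int_0^{v(a)}(1-v^2)\,dv<\tfrac23\kappa=R^2 .$$
On both intervals, $\kappa v'+(\kappa v+\tilde\sigma)^2=\kappa^2$. It follows that
$$y(x):=\exp\int_0^x(\kappa v+\tilde\sigma)\,dt=\tilde\varphi(x,-\kappa^2),\qquad y^{[1]}=\kappa vy .$$
In particular, $y^{[1]}(\pi)=0$. We have $y=\cosh\kappa x$ on $(0,a)$, and $y'/y=\kappa/v\ge\kappa$ on $(a,\pi)$. So $y\ge\max(1,\frac12e^{\kappa x})$, which gives
$$\|y\|^2\ge\frac{e^{3\pi R^2}}{15R^2},\qquad \|2y^2-1\|\ge\|y^2\|\ge\frac{e^{3\pi R^2}}{10R}.\tag{15}$$

**The polynomials.** Put
$$\tilde r_1=\prod_{j=1}^p(\lambda-j),\qquad \tilde r_2=\tilde r_1\sum_{j=1}^p\Big(\frac1{\lambda-j}+\frac1{\kappa^2+j}\Big).$$
They are coprime, and their coefficients are bounded by some $R_0(p)$. Since $\tilde r_2(-\kappa^2)=0$, the number $-\kappa^2$ is an eigenvalue.

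The solution $Y=\tilde s+\tilde M\tilde\varphi$ satisfies the boundary condition at $\pi$, and $\operatorname{Im}(Y^{[1]}\bar Y)'=-\operatorname{Im}\lambda\,|Y|^2$. Integrating, we obtain for $\operatorname{Im}\lambda>0$, away from poles,
$$\operatorname{Im}\tilde M=-\operatorname{Im}\lambda\,\|Y\|^2+\operatorname{Im}(\tilde r_2/\tilde r_1)\,|Y(\pi)|^2<0 .$$
Thus $-\tilde M$ is a Herglotz function, and its poles are real and simple. By coprimality, so are the eigenvalues.

**The perturbation.** Form $S_c$ by adding $c$ to the weight of the eigenvalue $-\kappa^2$. Then $f_{S_c}-f_{\tilde S}=c\cosh\kappa t$. Since $b\ge\kappa+2$, we have $d_b\le|c|=\delta$.

Suppose $P$ solves $S_c$. Write $\varphi=\varphi(\cdot,-\kappa^2)$ and $u=\varphi y$. Proposition 7, (11) and (8) give
$$\sigma-\tilde\sigma=-c(2u-1).\tag{16}$$
As $c\to0$, Theorem 1 gives $\sigma\to\tilde\sigma$, so $u\to y^2$ in $L_2$ by Lemma 4. Now (15) and (16) prove assertion 2.

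By (9) and (16), $\varphi^{[1]}y-\varphi y^{[1]}=c(u^2-u)$. So $w=\varphi/y$ satisfies
$$y^2w'=c(u^2-u)+(\sigma-\tilde\sigma)u=-cu^2 .$$
That is, $w'=-cy^2w^2$, with $w(0)=1$. Hence
$$w(x)\Big(1+c\int_0^xy^2\,dt\Big)=1\qquad\text{on }[0,\pi].$$
This is impossible if $c\le-\|y\|^{-2}$. Together with (15), this proves assertion 1. ∎

## 7. Proof of Theorem 3

We use the following properties of $\det_2$ [15, Chapter 9].

* The function $A\mapsto\det_2(I+A)$ is holomorphic on the Hilbert–Schmidt class and bounded on bounded sets.
* It is nonzero exactly when $I+A$ is invertible. Its differential is then $B\mapsto-\det_2(I+A)\operatorname{tr}\big((I+A)^{-1}AB\big)$.
* For $A$ of finite rank, it equals $\det(I+A)e^{-\operatorname{tr}A}$.

For every $x$ we have $\|F(x,\cdot)\|\le2\|f\|$. Hence
$$\|F_x-F_{x'}\|_{HS}^2\le8\|f\|^2|x-x'|.\tag{17}$$
So $D_f(x)$ is jointly continuous in $(f,x)$, and the regular functions form an open set.

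**Lemma 8.** *Let $z\mapsto f_z\in L_2(0,2\pi)$ be holomorphic on a connected open set, and let some $f_z$ be regular. Then the set of $z$ for which $f_z$ is not regular is a countable union of sets of finite length.*

*Proof.* We first show that $D_f$ is Lipschitz in $x$. For $x<x'$ put $A=F_x$ and $B=F_{x'}-F_x$. Let $\chi$ be the projection onto $L_2(0,x)$. Then $A=\chi A\chi$ and $\chi B\chi=0$.

If $I+A$ is invertible, it follows that $\operatorname{tr}((I+A)^{-1}AB)=0$. So the derivative of $\det_2(I+A+\zeta B)$ at $\zeta=0$ vanishes. This remains true when $I+A$ is not invertible: replace $A$ by $tA$ and let $t\to1$. Taylor's formula and (17) now give
$$|D_f(x')-D_f(x)|=O(\|B\|_{HS}^2)=O(x'-x),$$
uniformly for bounded $\|f\|$.

Put $H_j(x,z)=\partial_z^jD_{f_z}(x)$. By Cauchy's estimates, each $H_j$ is Lipschitz in $x$, locally uniformly in $z$. For no $x$ does $H_0(x,\cdot)$ vanish identically. So every zero of $H_0$ lies in one of the sets
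$$Z_j=\{(x,z):H_j=0,\ \partial_zH_j\ne0\},\qquad j\ge0 .$$
Near a given point of $Z_j$ we have $|H_j(x,z)-H_j(x,z')|\ge c|z-z'|$ for some $c>0$. Any two nearby points $(x,z),(x',z')$ of $Z_j$ therefore satisfy $|z-z'|\le\mathrm{const}\,|x-x'|$.

Thus $Z_j$ is locally the graph of a Lipschitz function on a subset of $[0,\pi]$. The projection of such a graph to the $z$-plane has finite length, and countably many such graphs cover $Z_j$. ∎

**Proof of (a).** Let $f$ be regular. Let $G(x,\cdot)\in L_2(0,x)$ be the unique solution of the Gelfand–Levitan equation
$$G(x,t)+F(x,t)+\int_0^xG(x,\xi)F(\xi,t)\,d\xi=0,\tag{18}$$
and put
$$\sigma(x)=-f(2x)-2\int_0^xG(x,t)F(x,t)\,dt .$$
The operators $(I+F_x)^{-1}$ depend continuously on $f$, uniformly in $x$. So $\sigma\in L_2(0,\pi)$ depends continuously on the regular function $f$. We claim that
$$\sigma=-T_{\sigma,0}f,\qquad D_f(x)=\exp\Big(-\frac12\int_0^x\big(\sigma(t)+f(2t)\big)\,dt\Big).\tag{19}$$

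By continuity and density, it suffices to prove (19) for regular finite sums $f=\sum c_je_j$, where $e_j(t)=\cos\mu_jt$. In this case $F(x,t)=\sum c_je_j(x)e_j(t)$, and (18) gives
$$G(x,t)=-\sum_j c_jy_j(x)e_j(t),\qquad y_j(x)=e_j(x)+\int_0^xG(x,t)e_j(t)\,dt .$$
Thus $\sum_jA_{ij}y_j=e_i$, where $A_{ij}(x)=\delta_{ij}+c_j\int_0^xe_ie_j\,dt$. Since $\det A(x)=\det(I+F_x)\ne0$, the kernel $G$ is smooth. Also $G_t(x,0)=0$.

Setting $t=x$ in (18) gives $\sigma(x)=2G(x,x)+f(0)$ and $\sigma(0)=G(0,0)$. Apply $\partial_x^2-\partial_t^2$ to (18) and integrate by parts, using $F_{xx}=F_{tt}$ and $F_x(0,t)=0$. This shows that $G_{xx}-G_{tt}-\sigma'(x)G$ solves the homogeneous form of (18), so it vanishes.

Consequently $y=\cos\mu x+\int_0^xG(x,t)\cos\mu t\,dt$ satisfies $-y''+\sigma'y=\mu^2y$, with $y(0)=1$ and $y'(0)=\sigma(0)$. Hence $y_j=\varphi(\cdot,\mu_j^2)$, and by (8),
$$\sigma=-\sum_jc_j(2y_je_j-1)=-T_{\sigma,0}f .$$
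Jacobi's formula gives $(\det A)'/\det A=\sum c_je_jy_j=-G(x,x)$. Therefore
$$D_f'/D_f=-G(x,x)-F(x,x)=-\tfrac12\big(\sigma(x)+f(2x)\big).$$
This proves (19). In particular, every regular $f$ equals $f_\sigma$ for some $\sigma$.

Conversely, let $f=f_\sigma$. The function $0$ is regular, so Lemma 8 applied to $zf$ gives regular functions $f_j\to f$. Write $f_j=f_{\sigma_j}$. Lemma 6 and the injectivity of $\sigma\mapsto f_\sigma$ give $\sigma_j\to\sigma$. The second formula in (19) passes to the limit, so $f$ is regular.

Proposition 7 and (19) now prove (a).

**Proof of (b) and (c).** The map $S\mapsto f_S$ is holomorphic, and the regular functions form an open set. By (a), the solvable data form an open set, and Lemma 8 gives (b). Given any $S\in\mathcal S_N$, apply (b) to the line $S^0+z(S-S^0)$ in $\mathcal S_N$. The exceptional set has area zero, so there are solvable data with $z$ arbitrarily close to $1$. This proves (c). ∎
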